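\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Sg}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hecke surfaces of arbitrary angle]{Symbolic dynamics for the geodesic flow on Hecke surfaces of arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37D40; Secondary: 37C30, 37E05, 11K50, 11M36}
\keywords{Symbolic dynamics, geodesic flow, cone surfaces, $\lambda$-fractions, Selberg zeta function}

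\begin{abstract}
For every real $0<\lambda<2$, with no discreteness assumption, we give a cross section for the geodesic flow on the Hecke surface of width $\lambda$ whose first return map has a continued fraction map as a factor. The return time and the invariant density are explicit. On every hyperbolic cone surface of finite area we also construct Markov sections with finitely many states, whose return times have an exponential moment of any prescribed order below $1/2$. This is optimal when there is a cusp. As an application we continue the Selberg zeta function to $\re s>1/2$ and prove the prime geodesic theorem with exponent $3/4+\eps$ for arbitrary cone angles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The description of geodesics on a negatively curved surface by sequences of symbols goes back to Hadamard and Morse. On the modular surface Artin \cite{Ar} took the symbols from the continued fractions of the two endpoints. In the work of Bowen and Series \cite{BS} and of Adler and Flatto \cite{AF} this grew into a general scheme: one looks for a cross section whose first return map has a piecewise M\"obius map of one variable as a factor.

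Mayer and Str\"omberg \cite{MS} carried out this scheme for the groups generated by $z\mapsto-1/z$ and $z\mapsto z+\lambda$ with $\lambda=2\cos(\pi/q)$, $q=3,4,\dots$. Their section is parametrized by finitely many rectangles. Its return map factors through a variable power of the nearest $\lambda$-multiple map, and the return times are explicit. This led to a determinant formula for the Selberg zeta function \cite{MMS}. Further algorithms for these groups were related to first returns by Arnoux and Schmidt \cite{AS}. Other Fuchsian groups with cusps were treated by Pohl \cite{Po} and by Abrams, Katok and Ugarcovici \cite{AKU}.

All these constructions need a discrete group. The surface itself exists for every $0<\lambda<2$, with a cone point of angle $2\arccos(\lambda/2)$, but in general its geodesic flow is discontinuous. Continued fractions for such $\lambda$ are studied as interval maps in \cite{JRR}, and cutting sequences for hyperbolic cone metrics in \cite{ELS}. The general theory of hyperbolic systems with singularities provides countable Markov partitions and towers \cite{BSC,Yo,LM}, and exponential mixing for a class of contact flows on compact manifolds \cite{BL}. It does not provide formulas or specific exponents.

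Here we remove the discreteness assumption from the result of \cite{MS}. For each real $0<\lambda<2$, Theorem \ref{thm:hecke} gives a section whose return map factors through a continued fraction map of $(-\lambda/2,\lambda/2)$, together with the return time and the invariant density. The section is not a union of rectangles. By Theorem \ref{thm:rigid}, rectangles on which the forward endpoint determines the future exist only for $\lambda=2\cos(\pi/q)$.

Our main result, Theorem \ref{thm:markov}, holds on every hyperbolic cone surface of finite area. It gives a section whose first return map is conjugate to the edge shift of a graph with finitely many vertices and has a piecewise M\"obius factor. The return time has an exponential moment of any prescribed order below $1/2$, and the order $1/2$ is impossible if there is a cusp. From this we deduce that the Selberg zeta function is holomorphic in $\re s>1/2$ (Theorem \ref{thm:zeta}), and that closed geodesics of length at most $T$ can be counted with error $O(e^{(3/4+\eps)T})$ (Theorem \ref{thm:pgt}). This is the exponent which Huber \cite{Hu} obtained for smooth compact surfaces from the spectral theory of the Laplacian.

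Our sections meet almost every geodesic, and for $\lambda=2\cos(\pi/q)$ they differ from that of \cite{MS}, which meets every geodesic not ending in the cusp.

Section \ref{sec:flow} introduces coordinates and proves ergodicity. Section \ref{sec:cf} treats the Hecke surfaces, and Section \ref{sec:markov} contains the Markov sections. The applications follow in Section \ref{sec:zeta}. Three technical lemmas are proved in Section \ref{sec:lemmas}.

\subsection{Cone surfaces and Hecke surfaces}

Let $\HH$ be the hyperbolic upper half-plane and put $Sz=-1/z$. A \emph{line} is an oriented complete geodesic in $\HH$.

\begin{defn}
A \emph{cell} is either a compact convex polygon in $\HH$, or the quotient by a translation $z\mapsto z+c$ of a convex region lying above a $c$-periodic broken geodesic with finitely many compact sides per period. In both cases the region in $\HH$ is called the \emph{lifted cell}. A \emph{cone surface} $\M$ is a connected oriented surface obtained from finitely many cells by gluing the sides isometrically in pairs. A side may be glued to itself by the half-turn about its midpoint. No condition is imposed on the total angles at the vertices. A geodesic is \emph{regular} if it meets no vertex.
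\end{defn}

\begin{defn}
For $0<\lambda<2$ the \emph{Hecke surface} $\M_\lambda$ has one cell, the quotient of $\{z:|z-a\lambda|\ge1\text{ for all }a\in\Z\}$ by $z\mapsto z+\lambda$. Its only side $\{|z|=1,\ |\re z|\le\lambda/2\}$ is glued to itself by $S$. There is one vertex, of angle $2\arccos(\lambda/2)$, and the area is $2\arcsin(\lambda/2)$.
\end{defn}

\begin{rem}
Every complete oriented hyperbolic surface of finite area with finitely many cone points and cusps is a cone surface in this sense. One cuts off convex neighbourhoods of the cusps along broken geodesics and triangulates the rest. The auxiliary vertices can be kept off the countably many closed geodesics.
\end{rem}

Throughout, $\M$ is a fixed cone surface. The letter $C$ denotes positive constants depending only on $\M$ and on the indicated subscripts, and $\asymp$ means equality up to such factors.

\section{The geodesic flow on a cone surface}\label{sec:flow}

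\subsection{Coordinates and words}

For each side $L$ of a cell we use the chart in which the lifted cell lies in $\{|z|\ge1\}$ and $L=\{|z|=1,\ |\re z|\le c_L\}$, where $0<c_L<1$. The charts of paired sides differ by $S$. As in \cite{MS}, the line from $\eta$ to $\xi$ gets the coordinates $x=-1/\xi$, $y=-\eta$. If $|x|,|y|<1$, it crosses the unit circle outwards at real part $-(x+y)/(1+xy)$. So the lines entering the cell through the interior of $L$ form the domain
\[
D_L=\{(x,y)\in(-1,1)^2:\ |x+y|<c_L(1+xy)\}.
\]
It lies between the graphs of the involutions $\iota_\pm(x)=(\pm c_L-x)/(1\mp c_Lx)$ of $[-1,1]$.

Let $D$ be the disjoint union of the $D_L$, and let $\delta(p)$ be the distance from $p\in D$ to $\partial D$ in the maximum norm. On $D$ we have
\begin{equation}\label{eq:delta}
1-xy\asymp1,\qquad \min_\pm|x-\iota_\pm(y)|\le C\delta(x,y).
\end{equation}
Following a geodesic to the next side defines a map $\PP$ on almost all of $D$. It preserves $d\mu=(1-xy)^{-2}dx\,dy$, and the Liouville measure is $2\,d\mu\,dt$. Time reversal acts by $(x,y)\mapsto(-y,-x)$, passing to the paired side. Thus every statement about the future has a mirror image about the past.

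\begin{defn}
A \emph{cross section} is a measurable subset of $D$ which almost every geodesic meets infinitely often in both time directions.

A passage through a cell is recorded by a \emph{letter}: the pair of its entry and exit sides in the lifted cell, up to translation. A \emph{word} $w$ is a finite sequence of letters traced by some regular geodesic segment. Its \emph{length} $|w|$ is the infimum of the lengths of these segments, and its \emph{cylinder} $[w]\subset D$ is the open set of their initial points.

Let $\X\subset D$ be the set, of full measure, of points whose geodesic is regular and has no end in a cusp. For $p\in\X$ we write $p_k=(x_k,y_k)=\PP^kp$ and let $t_k$ be the time of this crossing. The letters $a_k$ leading from $p_k$ to $p_{k+1}$ form the \emph{code} of $p$.
\end{defn}

Laying out the cells of a word $w=a_0\dots a_{m-1}$ in $\HH$ one after another gives a map $g_w=g_{a_0}\cdots g_{a_{m-1}}\in\mathrm{PSL}_2(\R)$ such that on $[w]$
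\[
x_0=g_w(x_m),\qquad y_m=g_w^*(y_0),\qquad\text{where } g^*(y)=1/g^{-1}(1/y).
\]
Because the cells are convex, a point $(x,y)\in D$ on the entry side of $a$ lies in $[a]$ if and only if $(g_a^{-1}x,g_a^*y)$ lies in the domain of the next side.

The sides of a lifted cusp cell lie in a horizontal strip, and the $j$-th one is at distance $2\log|j|+O(1)$ from a fixed one. A line meets a horizontal strip in at most two arcs of bounded length. This gives two facts.
\begin{itemize}
\item[(F1)] There are at most $Ce^{T/2}$ letters of length at most $T$.
\item[(F2)] A line comes within distance $B$ of at most $C_B$ sides of a lifted cell.
\end{itemize}

Put
\[
\beta(x,y)=\log(1-xy)+\frac12\log\frac{1-x^2}{1-y^2}.
\]
This function is bounded on $D$. Indeed, with $x=\tanh u$ and $y=\tanh v$, the domain $D_L$ is $|u+v|<\operatorname{artanh}c_L$, and the last term is $\log(\cosh v/\cosh u)$.

\begin{lem}\label{lem:basic}
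Let a segment with crossings $p_0,\dots,p_m$ trace the word $w$.
\begin{itemize}
\item[(a)] $0\le t_m-t_0-|w|\le C$ and $m\le C(1+|w|)$. If $w=vv'$, then $0\le|w|-|v|-|v'|\le C$.
\item[(b)] $t_m-t_0=-\log g_w'(x_m)+\beta(p_0)-\beta(p_m)$.
\item[(c)] If $p_0',\dots,p_m'$ also trace $w$, then
\[
|x_0-x_0'|\asymp e^{-|w|}|x_m-x_m'|,\qquad |y_m-y_m'|\asymp e^{-|w|}|y_0-y_0'|.
\]
\item[(d)] There is $\rho_0>0$, depending only on $\M$, such that $|g_w'|\asymp e^{-|w|}$ and $|g_w''/g_w'|\le C$ on the complex disc $|z-x_m|\le\rho_0$. The pole of $g_w$ is $1/y_w$, where $y_w=g_w^*(0)$, and $|y_w-y_m|\le Ce^{-|w|}$ if $|w|\ge C$.
\end{itemize}
\end{lem}

\begin{proof}
All segments tracing $w$ join the same two compact sides in $\HH$, so their lengths differ by at most $C$. A short segment near a vertex subtends an angle less than $\pi$ there, so it crosses boundedly many sides. This proves (a).

Let $\phi_p(z)=(z-x)/(1-yz)$. The map $\phi_pS$ takes the line $p$ to the imaginary axis, directed downwards. It takes the crossing point to height $b(p)$, where $b(p)^2=-\phi_p(1)\phi_p(-1)=(1-x^2)/(1-y^2)$. Since $g_w$ sends $x_m,1/y_m$ to $x_0,1/y_0$, we have
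\[
\phi_{p_0}\circ g_w=r\,\phi_{p_m},\qquad r=g_w'(x_m)\frac{1-x_my_m}{1-x_0y_0}.
\]
Hence $t_m-t_0=\log b(p_0)-\log(r\,b(p_m))$, which is (b). In particular $r\asymp g_w'(x_m)\asymp e^{-|w|}$. Now (c) follows from $|gx-gx'|^2=g'(x)g'(x')|x-x'|^2$ and time reversal.

The pole $z_\infty$ of $g_w$ satisfies $\phi_{p_m}(z_\infty)=-1/(ry_0)$. This number has modulus at least $1/C$, so $|z_\infty-x_m|\ge1/C$. Solving for $z_\infty$ gives $y_w=(y_m-ry_0)/(1-rx_my_0)$. Since $g_w''/g_w'=-2/(z-z_\infty)$, we obtain (d).
\end{proof}

By (c), the forward code determines $x$ and the backward code determines $y$. A given $x$ may have several forward codes, but the next lemma, proved in Section \ref{ss:complex}, shows that there are few.

\begin{lem}\label{lem:sub}
Let $\eps>0$, $T\ge0$, and let $J$ be an interval. At most $C_\eps e^{\eps T}(1+|J|e^T)$ words of length at most $T$ have a cylinder meeting $\{x\in J\}$. In particular there are at most $C_\eps e^{(1+\eps)T}$ words of length at most $T$.
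\end{lem}

\subsection{Ergodicity}

Let $\Sg^+$ and $\Sg^-$ be the sets of points of $D$ whose geodesic runs into a vertex in the future and in the past, respectively.

\begin{lem}\label{lem:sing}
The set $\Sg^+$ lies in countably many graphs of M\"obius maps, and
\[
\int\#\{y:(x,y)\in\Sg^+\}\,dx<\infty.
\]
For almost every $x$, the forward code of $(x,y)$ is infinite and constant on each of the finitely many intervals which make up $\{y:(x,y)\in D_L\setminus\Sg^+\}$.
\end{lem}

\begin{proof}
A point of $\Sg^+$ lies in the closure of a cylinder $[w]$ whose last side ends at the vertex in question, and so it satisfies $x_m=\iota_\pm(y_m)$. For a given word and sign this equation defines a M\"obius graph. By Lemma \ref{lem:basic}(c), $y_m$ varies by $O(e^{-|w|})$ on $\overline{[w]}$. Hence $x_0$ varies by $O(e^{-2|w|})$ on the part of the graph in $\overline{[w]}$. By Lemma \ref{lem:sub}, $\sum_we^{-2|w|}<\infty$.

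Only countably many $x$ lead into a cusp. For any other $x$, a vertical interval missing $\Sg^+$ is covered by the disjoint open cylinders with $m$ letters, so it lies in one of them.
\end{proof}

The following is of the type covered by local ergodic theorems such as \cite{LW}. In our setting Hopf's argument can be completed directly.

\begin{prop}\label{prop:erg}
The map $\PP$ is ergodic with respect to $\mu$. Hence every subset of $D$ of positive measure is a cross section.
\end{prop}

\begin{proof}
Let $\psi$ be continuous on $\overline D$. Its forward and backward Birkhoff averages agree almost everywhere with one function $\Psi$. The forward average depends only on the forward code. By Lemma \ref{lem:sing}, the distribution $\partial_y\Psi$ is therefore a finite measure concentrated on $\Sg^+$. Likewise $\partial_x\Psi$ is a finite measure concentrated on $\Sg^-$. So $\Psi$ has bounded variation.

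The derivative of such a function, restricted to a smooth arc, is the jump times the unit normal times arc length \cite[Theorem 3.77]{AFP}. A M\"obius graph is nowhere horizontal or vertical. Hence $|\partial_x\Psi|$ and $|\partial_y\Psi|$ restrict to equivalent measures without atoms on $\Sg^+$. The set $\Sg^+\cap\Sg^-$ is countable, since its lines pass through two of the countably many laid out vertices. Thus $|\partial_x\Psi|(\Sg^+)=0$, and so $\partial_y\Psi=0$. By symmetry $\partial_x\Psi=0$.

By density, every invariant $L^2$ function has a constant value $\kappa(L)$ on each $D_L$. Write $\bar L$ for the side paired with $L$. Two non-collinear sides $L,L'$ of a lifted cell form a letter, so $\kappa(L)=\kappa(\bar L')$. A lifted cell has three pairwise non-collinear sides. It follows that all the values $\kappa(L),\kappa(\bar L)$ belonging to one cell agree. Since $\M$ is connected, $\kappa$ is constant.
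\end{proof}

\section{Geodesic $\lambda$-continued fraction expansions}\label{sec:cf}

\subsection{A cross section for every $\lambda$}

On $\M_\lambda$ there is one side, with $c_L=\lambda/2$. The letters are the integers $a\ne0$, and $g_a(x)=g_a^*(x)=-1/(x+a\lambda)$. Thus
\[
\PP(x,y)=\Bigl(-\frac1x-a\lambda,\ \frac{-1}{y+a\lambda}\Bigr),
\]
where $a$ is the unique integer for which the right-hand side lies in $D$. Put $I=(-\lambda/2,\lambda/2)$. The points $(x,0)$ with $x\in I$ represent the geodesics coming straight out of the cusp.

\begin{defn}
The \emph{geodesic $\lambda$-fraction} of $x\in I$ is the forward code $\mathfrak c(x)=(a_0,a_1,\dots)$ of $(x,0)$. It is infinite for all but countably many $x$. Let $x_0=x$ and $x_{k+1}=-1/x_k-a_k\lambda$. Define
\begin{gather*}
K(x)=\min\{k\ge1:\ x_k\in I,\ \mathfrak c(x_k)=(a_k,a_{k+1},\dots)\},\qquad f_\lambda(x)=x_{K(x)},\\
V(x)=\bigcap_{k\ge0}(g_{a_{k-1}}\cdots g_{a_0})^{-1}\bigl(\iota_-(x_k),\iota_+(x_k)\bigr),\\
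\Omega_\lambda=\{(x,y):x\in I,\ y\in V(x)\}.
\end{gather*}
\end{defn}

By the mirror image of Lemma \ref{lem:basic}(d), the fraction $-1/(a_0\lambda-1/(a_1\lambda-\cdots))$ converges to $x$. For $\lambda=1$ it is, up to notation, the expansion of Hermite and Minkowski studied in \cite{GL}.

\begin{thm}\label{thm:hecke}
Let $0<\lambda<2$. For almost every $x\in I$, the number $K=K(x)$ is finite and $V(x)$ is an open interval $(y_-(x),y_+(x))$ containing $0$. The set $\Omega_\lambda$ is a cross section for the geodesic flow on $\M_\lambda$. Its first return map and first return time are
\begin{gather*}
\tilde f_\lambda(x,y)=\bigl(f_\lambda(x),\ g_{a_{K-1}}\cdots g_{a_0}(y)\bigr),\\
\tau(x,y)=-2\sum_{k<K}\log|x_k|+\beta(x,y)-\beta\bigl(\tilde f_\lambda(x,y)\bigr).
\end{gather*}
The map $f_\lambda$ is ergodic for the finite invariant measure with density
\[
H(x)=\frac{y_+(x)-y_-(x)}{(1-xy_+(x))(1-xy_-(x))},
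\]
and $\tilde f_\lambda$ is its natural extension. The derivative $f_\lambda'(x)=\prod_{k<K}x_k^{-2}$ of the branch at $x$ satisfies $\int_IH\log f_\lambda'\,dx=2\pi\arcsin(\lambda/2)$.
\end{thm}

\begin{proof}
The set $V(x)$ consists of those $y$ for which $(x,y)\in D$ has the forward code $\mathfrak c(x)$. Among the lines with a given forward endpoint, those which cross a given geodesic segment in a given direction form an interval. So $V(x)$ is an interval. For almost every $x$, Lemma \ref{lem:sing} identifies it with the component of $0$ in $\{y:(x,y)\in D\setminus\Sg^+\}$. Hence $\mu(\Omega_\lambda)>0$, and $\Omega_\lambda$ is a cross section by Proposition \ref{prop:erg}.

If $(x,y)\in\Omega_\lambda$, then $\PP^k(x,y)$ has first coordinate $x_k$ and forward code $(a_k,a_{k+1},\dots)$. It lies in $\Omega_\lambda$ exactly when $x_k\in I$ and this code is $\mathfrak c(x_k)$. So the first return takes $K(x)$ steps for every $y\in V(x)$, and $K$ is finite almost everywhere by recurrence. The formula for $\tau$ is Lemma \ref{lem:basic}(b).

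The induced map $\tilde f_\lambda$ preserves $\mu$ and is ergodic. Integrating over $V(x)$ gives $H$. The first coordinates of a backward orbit determine the backward code and hence $y$, so $\tilde f_\lambda$ is the natural extension. Finally $2\int\tau\,d\mu$ is the total Liouville measure $2\pi\operatorname{area}(\M_\lambda)$, and the two bounded terms $\beta$ cancel in the integral.
\end{proof}

\subsection{Rectangles and discreteness}

On the rectangles of \cite{MS} the future of a geodesic is read off from its forward endpoint. Even the following weak form of this property forces discreteness. Call a nonempty open rectangle $A\times B\subset D$ \emph{coherent} if, for almost every $(x,y,y')\in A\times B\times B$, the forward codes of $(x,y)$ and $(x,y')$ have a common tail.

\begin{thm}\label{thm:rigid}
A cone surface has a coherent rectangle if and only if each vertex angle is $2\pi/q$ for some positive integer $q$. For $\M_\lambda$ this means $\lambda=2\cos(\pi/q)$ with $q\ge3$.
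\end{thm}

\begin{proof}
If the angles have this form, the cells lay out to a tessellation of $\HH$. By the Borel--Cantelli lemma, almost every $p$ satisfies $\delta(p_k)\ge k^{-2}$ for large $k$. A line with the same forward endpoint approaches $p$ exponentially fast, so it eventually crosses the same sides. Thus every rectangle is coherent.

Conversely, let $A\times B$ be coherent and let $v$ be a vertex of angle $\alpha$. Let $R_\omega$, $\omega\in\R/\alpha\Z$, be the rays leaving $v$. Apart from countably many, they are regular and have an infinite code, and the $x$-coordinate of their first crossing is a local diffeomorphism in $\omega$. By Proposition \ref{prop:erg}, Lemma \ref{lem:sing} and Fubini's theorem, for almost every $x$ all infinite forward codes above $x$ contain every word. So the crossings of almost every $R_\omega$ are dense in $D$. Reversing time and varying $\omega$, we find an arc of points $(x,y(x))$ in $A\times B$ whose geodesics run into $v$ along the reversed rays $R_{\omega(x)}$.

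For almost every $x$ on this arc the rays $R_{\omega(x)\pm\pi}$ have infinite codes, and the forward code of $(x,y)$ is constant for $y$ just above $y(x)$ and for $y$ just below it. These geodesics pass $v$ on opposite sides. Their codes therefore end in the codes of the two rays, and both rays are laid out along the line $(x,y(x))$.

By coherence, for almost every $x$ the two codes have prefixes $w^+,w^-$, which we take to reach beyond $v$, followed by the same sequence. Then $g_{w^+}^{-1}x=g_{w^-}^{-1}x$. After discarding countably many $x$, this forces $g_{w^+}=g_{w^-}$. So the two rays pass through the same point of $D$. Following the geodesic back from there to the first vertex shows that the rays are equal. Hence $2\pi\in\alpha\Z$.
\end{proof}

\section{Construction of a Markov cross section}\label{sec:markov}

We return to an arbitrary cone surface. The idea, familiar from Pesin theory and from \cite{Yo}, is to keep the crossings after and before which the orbit does not approach $\partial D$ too fast. We measure the approach by a stopping rule on the code. This makes the Markov property exact for the \emph{first} return.

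\subsection{Reduced geodesics}

Fix $p\in\X$. Let $a_{j,k}$ be the word between the crossings $j$ and $k$, whichever comes first. For an integer $d\ge1$ let $N_k(d)$ be the shortest piece of the code which has length at least $d$ on each side of the crossing $k$, with that crossing marked. By Lemma \ref{lem:basic}(c), there is $C_0\ge1$ such that two points with the same $N_0(d)$ are within distance $C_0e^{-d}$.

Let $A$ be a large constant, to be fixed in Lemma \ref{lem:perturb}.

\begin{defn}
The \emph{depth} $d_k$ is the least integer $d\ge1$ such that every point $p'\in\X$ whose marked word $N_0(d)$ equals $N_k(d)$ satisfies $\delta(p')\ge Ae^{-d}$.

Let $n$ be a large integer. An index $j$ is \emph{reduced} if
\begin{itemize}
\item[(R1)] $d_k\le n+|a_{j,k}|$ for all $k\in\Z$, and
\item[(R2)] $N_j(n)$ has length at most $n^2$.
\end{itemize}
The marked word $N_j(n)$ is then the \emph{state} at $j$. Let $\Sigma$ be the set of $p\in\X$ for which $0$ is reduced and the reduced indices are unbounded in both directions. Let $\Sigma_u$ be the part of $\Sigma$ with state $u$ at $0$.
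\end{defn}

There are finitely many states, and the definitions are symmetric under time reversal. The depth is finite, and by minimality
\begin{equation}\label{eq:depth}
Ae^{-d_k}\le\delta(p_k)\le CAe^{-d_k}.
\end{equation}
We shall use three immediate observations.
\begin{itemize}
\item[(O1)] Any code containing the marked word $N_k(d_k)$ has depth $d_k$ at the mark.
\item[(O2)] If $j$ is reduced and $k\ge j$, then $N_k(d_k)$ does not extend to the left of $N_j(n)$. This follows from (R1) and the superadditivity of length.
\item[(O3)] If $j$ is reduced and $j'\ge j$, then (R1) for $j'$ holds automatically for all $k\le j$.
\end{itemize}
Together with their mirror images they show that the word between two reduced indices and the two states determine all depths, reduced indices and states in between.

\begin{lem}\label{lem:perturb}
If $A$ and $n$ are large, $0$ is reduced for $(x,y)$, and $|y'-y|\le C_0e^{-n}$, then $(x,y')$ lies in $D$ and has the same forward code as $(x,y)$.
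\end{lem}

\begin{proof}
Let $k\ge0$ and $w=a_{0,k}$, and assume $C_0e^{-n}\le\rho_0$. The mirror image of Lemma \ref{lem:basic}(d) and (R1) give
\[
|g_w^*y'-y_k|\le CC_0e^{-n-|w|}\le CC_0e^{-d_k}.
\]
Fix $A>CC_0$. Then $(x_k,g_w^*y')\in D$ for all $k\ge0$ by \eqref{eq:depth}.
\end{proof}

\subsection{The first return map}

Let $\mathcal G$ be the directed graph whose vertices are the states with $\Sigma_u\ne\emptyset$. It has an edge labelled $w$ from $u$ to $u'$ whenever some point of $\Sigma_u$ traces $w$ and then makes its first return to $\Sigma$, in $\Sigma_{u'}$. By the observations above, a finite path is determined by its word and its two end states. We denote it by its word.

\begin{prop}\label{prop:markov}
For large $n$, $\Sigma$ is a cross section, and recording successive edges is a bijection from $\Sigma$ onto the bi-infinite paths of $\mathcal G$. Each $\Sigma_u$ is a product $K_u^+\times K_u^-$, and
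\[
K_u^+=\bigsqcup_{w:u\to u'}g_wK_{u'}^+,
\]
the union being over the edges leaving $u$. On $g_wK_{u'}^+\times K_u^-$ the first return map is $(x,y)\mapsto(g_w^{-1}x,g_w^*y)$.
\end{prop}

\begin{proof}
We have $\mu(\delta<\eps)\le C\eps$ and, by (F1), $\mu(|a_0|>T)\le Ce^{-T/2}$. By the Borel--Cantelli lemma, almost every code satisfies $d_k+|a_k|=O(\log(2+|k|))$. Since $|a_{0,k}|\ge|k|/C-1$, the index $0$ is then reduced for all large $n$. By recurrence $\mu(\Sigma)\to\mu(D)$ as $n\to\infty$, so Proposition \ref{prop:erg} applies.

Let $p=(x,y)$ and $p'=(x',y')$ lie in $\Sigma_u$. By Lemma \ref{lem:perturb} and its mirror image, $(x,y')$ has the forward code of $p$ and the backward code of $p'$. By (O1) and (O2), its depths are those of $p$ for $k\ge0$ and those of $p'$ for $k\le0$. So $0$ is reduced. By (O3), the later reduced indices and states are those of $p$, and the earlier ones are those of $p'$. Hence $\Sigma_u$ is a product, and the forward path depends only on $u$ and $x$.

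Splicing repeatedly in this way realizes every finite path. Given a bi-infinite path, let $p^{(N)}\in\Sigma$ realize its $2N$ central edges. For each $k$ the points $p_k^{(N)}$ converge, by Lemma \ref{lem:basic}(c). The depth $d_k$ is determined by the edge containing $k$, so by \eqref{eq:depth} the limit lies in $D$. The limits thus form an orbit in $\X$ with the prescribed code and depths. The junctions of the path satisfy (R1) and (R2), and by (O3) no other index does. This proves surjectivity. Injectivity holds because the code determines the point, and the remaining statements follow.
\end{proof}

\subsection{The first return time}

A geodesic which passes within $e^{-R}$ of a vertex at time $t$ has its course during $[t,t+R]$ essentially determined by its course during $[t-R,t]$. This is the source of the exponent $1/2$.

\begin{defn}
A letter is \emph{long} if its length exceeds $\sqrt n$, and \emph{short} otherwise. A \emph{window} of a segment with crossings $p_0,\dots,p_m$ is an interval $[t_k-R,t_k+R]\subset[t_0-n,t_m+n]$ with $0\le k\le m$, $R\ge n/3$ and $\delta(p_k)\le e^{-R}$.
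\end{defn}

The following lemma is proved in Section \ref{ss:windows}.

\begin{lem}\label{lem:windows}
Let $\eps>0$ and let $n$ be sufficiently large. Let $v,v'$ be words, possibly empty, and let $T,b\ge0$. Consider the words $w$ with $|w|\le T$ such that $vwv'$ is traced by a segment whose windows and long letters cover the time interval of $w$ up to a set of measure at most $b$. Their number is at most
\[
C_{\eps,n}(1+|v|+|v'|)\,e^{(1/2+\eps)T+b}.
\]
\end{lem}

For an index with $d_k>n$ put $R_k=d_k-n/2$, and call $[t_k-R_k,t_k+R_k]$ a \emph{core}. For large $n$, \eqref{eq:depth} gives
\begin{equation}\label{eq:core}
\delta(p_k)\le e^{-R_k-n/3}.
\end{equation}

\begin{lem}\label{lem:cover}
Let $n$ be large. In any time interval of length $T$, the short letters with a non-reduced endpoint are covered by cores, up to a set of measure $C(T/n+n)$. A segment of length $T$ which runs from $\Sigma$ to its $k$-th return is covered by its windows and long letters, up to a set of measure $C(T/n+kn)$.
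\end{lem}

\begin{proof}
Suppose (R1) fails for $j$ at the index $i$. Then $d_i>n$ and $R_i>|t_i-t_j|+n/2-C$, so the core at $i$ contains the short letters adjacent to $j$. If (R2) fails, one of the two outer letters of $N_j(n)$ has length greater than $n^2/3$, and the short letters adjacent to $j$ lie within time $2n$ of it. At most $C(T/n^2+1)$ such letters are relevant, and each accounts for measure at most $4n$. This proves the first assertion.

In the second, at most $k$ letters have two reduced endpoints. By (O3) the index $i$ lies between the reduced indices nearest to $j$. By (R1) for these two indices and by \eqref{eq:core}, its core is a window.
\end{proof}

\begin{thm}\label{thm:markov}
Let $\M$ be any cone surface and let $\sigma>1/2$. For all sufficiently large $n$ the cross section $\Sigma=\bigsqcup_uK_u^+\times K_u^-$ has the following properties.
\begin{itemize}
\item[(a)] Its first return map is conjugate to the edge shift of the graph $\mathcal G$, which has finitely many vertices. It factors through the Markov map $f$ of $\bigsqcup_uK_u^+$ that sends $g_wK^+_{u'}$ onto $K_{u'}^+$ by $g_w^{-1}$, for each edge $w:u\to u'$. Some iterate of $f$ is uniformly expanding.
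\item[(b)] The time from $p=(x,y)$ to its first return $p'$ is $\tau(p)=\log f'(x)+\beta(p)-\beta(p')$.
\item[(c)] The sum of $e^{-\sigma|w|}$ over the edges converges, and $\int_\Sigma e^{(1-\sigma)\tau}d\mu<\infty$.
\item[(d)] The sum of $e^{-\sigma\ell(\gamma)}$ over the primitive regular closed geodesics $\gamma$ missing $\Sigma$ converges, where $\ell(\gamma)$ is the length.
\end{itemize}
If $\M$ has a cusp, then $\int e^{\tau/2}d\mu=\infty$ for every cross section in $D$.
\end{thm}

\begin{proof}
Parts (a) and (b) follow from Proposition \ref{prop:markov} and Lemma \ref{lem:basic}. Choose $\eps>0$ with $1/2+2\eps<\sigma$. By Lemmas \ref{lem:windows} and \ref{lem:cover}, for large $n$ there are $O(e^{(1/2+2\eps)T})$ edges of length at most $T$. Since $\mu([w])\le Ce^{-|w|}$, this proves (c).

For (d), take a closed geodesic of length $\ell\le T$ with $m$ letters per period and no reduced index. We need a place to cut it without losing windows. The function
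\[
t\mapsto\max\bigl(0,\ \max_{d_k>n}(R_k-|t-t_k|)\bigr)
\]
is continuous and $\ell$-periodic. Let it attain its minimum $o$ at $t^*$, and number the crossings so that $t_0\le t^*<t_1$. Decrease the radius of every core by $o$, discarding those with $R_k<o$. If $o=0$ nothing changes, and if $o>0$ the new cores cover $\R$. In either case none of them has $t^*$ or $t^*+\ell$ in its interior.

So the new cores which meet $(t^*,t^*+\ell)$ lie in $[t_0,t_{m+1}]$. Increase their radii by $n/3$. By \eqref{eq:core} they become windows of the segment tracing $a_0wa_0$, where $w=a_1\dots a_{m-1}$. By Lemma \ref{lem:cover}, Lemma \ref{lem:windows} applies with $v=v'=a_0$, $|w|\le T-|a_0|$ and $b=C(T/n+n)$. Summing over $a_0$ with (F1), we find $O(T^2e^{(1/2+2\eps)T})$ such geodesics. This proves (d).

Finally, the passages through a cusp cell which reach height $Y\ge C$ have measure $\asymp1/Y$ and take time at least $2\log Y-C$. So the return time $\tau_D$ of $D$ satisfies $\int_D(e^{\tau_D/2}-1)\,d\mu=\infty$. The function $e^{t/2}-1$ is superadditive for $t\ge0$, so the corresponding integral for any cross section in $D$ is at least as large.
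\end{proof}

\begin{cor}\label{cor:local}
Suppose $\M$ has no cusp, let $\eps>0$, and let $n$ be large. Let $0\le d\le T$ and $|J|=e^{-d}$. At most $C_{\eps,n,k}\,e^{(T-d)/2+\eps T}$ paths with $k$ edges and length at most $T$ have a cylinder meeting $\{x\in J\}$.
\end{cor}

\begin{proof}
Write the word as $vw$, where $v$ is the longest prefix of length at most $d$. The letters have bounded length, so $|w|\le T-d+C$. Count $v$ by Lemma \ref{lem:sub}, and then $w$ by Lemmas \ref{lem:windows} and \ref{lem:cover}, using a smaller $\eps$.
\end{proof}

\section{The Selberg zeta function}\label{sec:zeta}

Let $\gamma$ run over the primitive oriented regular closed geodesics, that is, the periodic orbits of $\PP$. By Lemma \ref{lem:sub}, the product
\[
Z(s)=\prod_\gamma\prod_{j\ge0}\bigl(1-e^{-(s+j)\ell(\gamma)}\bigr)
\]
converges absolutely for $\re s>1$. We study it by the transfer operator method of Ruelle and Mayer \cite{Ru,Ma}, using thin complex neighbourhoods as in Guillop\'e, Lin and Zworski \cite{GLZ}.

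\subsection{The transfer operator}

Choose points $x_u\in K_u^+$. Let $\rho<\rho_0$ be small, and take $n$ so large that $C_0e^{-n}\le\rho$. For an edge $w:u\to u'$ let $\kappa_w$ be the maximum of $|g_w'|$ on $|z-x_{u'}|\le\rho$. By Lemma \ref{lem:basic}, a path with edges $w_1,\dots,w_k$ satisfies
\[
\kappa_{w_1}\cdots\kappa_{w_k}\le Ce^{C\rho k-k/C}\le C_1\vartheta^k.
\]
Here $\rho$, $C_1\ge1$ and $\vartheta<1$ are fixed independently of $n$.

Let $\rho_u$ be $\rho/(4C_1)$ times the supremum of $\vartheta^{-k}\kappa_{w_1}\cdots\kappa_{w_k}$ over all paths starting at $u$, including the empty one. Then $\rho/(4C_1)\le\rho_u\le\rho/4$, and $\kappa_w\rho_{u'}\le\vartheta\rho_u$ for each edge $w:u\to u'$. For $0<h\le1$ put
\[
I_u=[x_u-\rho_u,x_u+\rho_u],\qquad U_u(h)=\{z\in\mathbb C:\operatorname{dist}(z,I_u)<h\rho_u\}.
\]
For large $n$, the set $K_u^+$ lies in the middle half of $I_u$, and every edge satisfies $g_wI_{u'}\subset I_u$ and $g_wU_{u'}(h)\subset U_u(\vartheta h)$.

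Let $\mathcal B_h$ be the direct sum over $u$ of the spaces of square integrable holomorphic functions on $U_u(h)$. A nonempty path $w:u\to u'$ maps the summand $u$ to the summand $u'$ by
\[
\LL_{s,w}\varphi=(g_w')^s\,\varphi\circ g_w.
\]
The \emph{transfer operator} $\LL_s$ is the sum of the $\LL_{s,w}$ over all edges. From now on constants may depend on $n$, and $\|\cdot\|_1$ is the trace norm.

\begin{lem}\label{lem:trace}
Let $0\le\re s\le3$, $|\im s|\le2/h$ and $r=e^{-|w|}$. Then $\|\LL_{s,w}\|_1\le Cr^{\re s}h^{-1}$ on $\mathcal B_h$. If $r\le h$, then $\|\LL_{s,w}\|_1\le Cr^{\re s}h^{-1/2}$.
\end{lem}

\begin{proof}
On $U_{u'}(h)$ we have $|\arg g_w'|\le Ch$, so $|(g_w')^s|\le Cr^{\re s}$. For a small constant $c$, cut $U_{u'}(h)$ into pieces $E$ such that $g_wE$ lies in a disc $|z-z_E|\le ch/2$, while the disc $|z-z_E|\le2ch$ lies in $U_u(h)$. This takes $O(1/h)$ pieces in general and $O(1)$ pieces if $r\le h$.

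The $j$-th Taylor coefficient of $\varphi$ at $z_E$ is at most $Ch^{-1}(ch)^{-j}\|\varphi\|$. So $\varphi\mapsto1_E\LL_{s,w}\varphi$ is a sum over $j$ of rank one operators of norm at most $C2^{-j}r^{\re s}h^{-1}\operatorname{area}(E)^{1/2}$. The total area is $O(h)$, and the Cauchy--Schwarz inequality gives both bounds.
\end{proof}

For fixed $h$ the first bound holds for all $s$, with a locally uniform constant.

For large $|\im s|$ different paths are almost orthogonal. This is an elementary counterpart of the cancellation used by Dolgopyat \cite{Do} and Tsujii \cite{Ts} for smooth flows. The proof is in Section \ref{ss:sieve}. For a path $w:u\to u'$ put $x_w=g_wx_{u'}$.

\begin{lem}\label{lem:sieve}
Let $W$ be a set of paths from $u$ to $u'$ with $T\le|w|<T+1$, where $T\ge C$. Put $r=e^{-T}$ and $\hat r=\max(r,h)$. Suppose that each interval of length $\hat r$ contains $x_w$ for at most $N$ paths $w\in W$, and $y_w$ for at most $N$ paths $w\in W$. If $0\le\re s\le3$ and $1/(2h)\le|\im s|\le2/h$, then on $\mathcal B_h$
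\[
\Bigl\|\sum_{w\in W}\LL_{s,w}\Bigr\|\le Cr^{\re s}\,\hat r^{-1/2}N.
\]
\end{lem}

\subsection{Continuation and zeros}

\begin{thm}\label{thm:zeta}
Let $\M$ be any cone surface.
\begin{itemize}
\item[(a)] The function $Z$ continues holomorphically to $\re s>1/2$. If $\Sigma$ is a section of Theorem \ref{thm:markov} for the exponent $\sigma_0$, with $n$ large, then
\[
Z(s)=Z_0(s)\det(1-\LL_s),\qquad \re s>\sigma_0,
\]
where $Z_0$ is the absolutely convergent product over the geodesics missing $\Sigma$.
\item[(b)] There are only finitely many zeros in $\re s\ge\sigma$ if $\sigma>3/4$. If $\M$ has no cusp, the same holds for every $\sigma>1/2$.
\item[(c)] For $1/2<\sigma\le3/4$ and $\eps>0$, the number of zeros with $\re s\ge\sigma$ and $|\im s-t|\le1$ is $O((1+|t|)^{3-4\sigma+\eps})$.
\item[(d)] The only zero in $\re s\ge1$ is a simple zero at $s=1$.
\end{itemize}
\end{thm}

\begin{proof}
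(a) By Theorem \ref{thm:markov}(c) and Lemma \ref{lem:trace}, $\LL_s$ is a holomorphic family of trace class operators for $\re s>\sigma_0$. The primitive cycles of $\mathcal G$ correspond bijectively to the primitive closed geodesics meeting $\Sigma$. If a closed path $w$ belongs to a geodesic of length $\ell$, then $g_w$ has multiplier $e^{-\ell}$ at its fixed point, by Lemma \ref{lem:basic}(b). The trace of $\LL_{s,w}$ is therefore $e^{-s\ell}/(1-e^{-\ell})$; see \cite{Ru,Ma}. Expanding $\log\det(1-\LL_s)$ gives the formula for $\re s>1$, on each $\mathcal B_h$. By Theorem \ref{thm:markov}(d), $Z_0$ and $1/Z_0$ are bounded and holomorphic in $\re s>\sigma_0$. Since $\sigma_0>1/2$ is arbitrary, (a) follows. Taking $h=1/(1+|\im s|)$ in Lemma \ref{lem:trace}, we also get
\begin{equation}\label{eq:growth}
\log|Z(s)|\le C(1+|\im s|),\qquad\sigma_0<\re s\le3.
\end{equation}

(b), (c) Let $1/2+2\eps<\sigma<1$ and $\sigma_0=1/2+\eps$. Let $|t|$ be large, put $h=1/|t|$, and let $s$ lie in the rectangle $\sigma\le\re s\le3$, $|\im s-t|\le2$. Group the paths with $k$ edges according to their end states and $T=\lfloor|w|\rfloor\ge k/C-2$. By Lemma \ref{lem:sub}, its mirror image and Lemma \ref{lem:basic}(d), we may take $N=C_\eps r^{-1-\eps}\hat r$ in Lemma \ref{lem:sieve}. So a group has norm at most
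\begin{equation}\label{eq:group}
C_\eps r^{\sigma-1/2-\eps}\quad(r\ge h),\qquad C_\eps h^{1/2}r^{\sigma-1-\eps}\quad(r<h).
\end{equation}
The constants do not depend on $k$. Fix $k$ so large that the groups with $r\ge h$ contribute at most $1/4$.

If there is no cusp, Corollary \ref{cor:local} and its mirror image allow $N=O((h/r)^{1/2}r^{-\eps})$ for $r<h$. These groups then contribute $O(h^{\sigma-1/2-\eps})$ in total. Hence $\|\LL_s^k\|<1$ for large $|t|$, and $Z(s)\ne0$.

In general put $r_0=h^b$ with $b=1/(2-2\sigma+4\eps)>1$. Write $\LL_s^k=G_s+B_s$, where $G_s$ collects the groups with $r\ge r_0$. Since $b(1-\sigma+\eps)<1/2$, \eqref{eq:group} gives $\|G_s\|\le1/2$ for large $|t|$. The sum of $e^{-\sigma_0|w|}$ over the paths with $k$ edges is finite, so Lemma \ref{lem:trace} gives
\[
\|B_s\|_1=O\bigl(h^{-1/2}r_0^{\re s-\sigma_0}\bigr)=O(|t|^{\theta}),\qquad \theta=\tfrac12-b(\sigma-\sigma_0).
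\]
As $\eps\to0$, $\theta$ tends to $(3-4\sigma)/(4-4\sigma)$. For $\sigma>3/4$ this is negative, so again $\|\LL_s^k\|<1$ for large $|t|$. This proves (b).

Since $\det(1-\LL_s)$ divides $\det(1-\LL_s^k)$, the zeros of $Z$ in the rectangle, with multiplicity, are among those of
\[
\Delta(s)=\det\bigl(1-(1-G_s)^{-1}B_s\bigr).
\]
We have $\log|\Delta|\le2\|B_s\|_1$, and $\Delta(2+it)\to1$ because $\|B_{2+it}\|_1\to0$. Jensen's inequality, transported to the rectangle, shows that $\Delta$ has $O(1+|t|^\theta)$ zeros in any fixed smaller rectangle. For $\sigma\le3/4$ we have $(3-4\sigma)/(4-4\sigma)\le3-4\sigma$. Applying this with a slightly smaller $\sigma$ gives (c).

(d) The determinant is the product of the determinants of the strongly connected components of $\mathcal G$. For a component containing a cycle we use the Ruelle--Perron--Frobenius theorem (see \cite[Chapter 2]{MU} and \cite{Ma}). It says that for real $s>\sigma_0$ the spectral radius $\Lambda(s)$ is an algebraically simple eigenvalue, with $\Lambda'(s)<0$. The eigenfunction is positive on the intervals $I_u$. The left eigenvector is a measure $\nu_s$, the image of a fully supported measure on the infinite paths in the component.

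By Lemma \ref{lem:sub}, $\Lambda(1)\le1$. So the order of $Z$ at $1$ is the number of components with $\Lambda(1)=1$. If there were none, the sum of $e^{-|w|}$ over all paths would converge. Every $K_u^+$ would then be a null set, contradicting $\mu(\Sigma)>0$.

Now take a component with $\Lambda(1)=1$, a vertex $u$ in it, and $y\in K_u^-$. Let $J$ be the interval of radius $e^{-n}$ about $x_u$. If $w$ is a path from $u$ to $u$, then $g_wJ\times\{y\}\subset[w]$, by the mirror image of Lemma \ref{lem:perturb} applied to $(x_u,g_w^*y)$. A point traces at most $C$ words with length in a given unit interval. Hence the intervals $g_wJ$ with $T\le|w|<T+1$ have bounded overlap. For a polynomial $\varphi\ge0$ on $I_u$ it follows that
\[
\eps\sum_{w:u\to u}\int_J(g_w')^{1+\eps}\,\varphi\circ g_w\,dx\le C\eps\sum_{w:u\to u}e^{-\eps|w|}\int_{g_wJ}\varphi\,dx\le C\int_{I_u}\varphi\,dx.
\]
The left side is the integral over $J$ of $\eps(1-\LL_{1+\eps})^{-1}\varphi$, for the operator of the component. As $\eps\to0$ it tends to a fixed positive multiple of $\nu_1(\varphi)$. So $\nu_1$ is absolutely continuous.

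Thus the $x\in K_u^+$ whose forward path stays in the component have positive Lebesgue measure. The time reversed component has the same determinant, so the same holds for $K_u^-$ and backward paths. The points of $\Sigma$ whose whole path lies in the component therefore form an invariant set of positive measure. By Proposition \ref{prop:erg}, only one component can have this property. So the zero at $1$ is simple.

Let $m(t)$ be the order of $Z$ at $1+it$. The series
\begin{equation}\label{eq:logder}
\frac{Z'}{Z}(s)=\sum_\gamma\sum_{j\ge1}\frac{\ell(\gamma)\,e^{-sj\ell(\gamma)}}{1-e^{-j\ell(\gamma)}}
\end{equation}
has positive coefficients, and $3-4\cos v+\cos2v\ge0$. Hence $m(2t)\ge4m(t)-3$. A zero with $t\ne0$ would thus give zeros at all points $1+2^jit$, contrary to (b).
\end{proof}

\begin{rem}
We do not know whether (b) holds for every $\sigma>1/2$ when there is a cusp. Corollary \ref{cor:local} fails in that case, because the cylinders of the long letters accumulate at finitely many values of $x$. The density bound (c) is enough for the next theorem.
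\end{rem}

\subsection{Counting closed geodesics}

\begin{thm}\label{thm:pgt}
Let $\M$ be any cone surface and let $3/4<\sigma<1$. Let $s_0=1,s_1,\dots,s_N$ be the zeros of $Z$ in $\re s>\sigma$, with multiplicity, so that $\re s_j<1$ for $j\ge1$. Then
\[
\#\{\gamma:\ell(\gamma)\le T\}=\sum_{j=0}^N\int_1^T\frac{e^{s_jv}}{v}\,dv+O(e^{\sigma T}).
\]
\end{thm}

\begin{proof}
Let $\Psi(T)$ be the sum of the coefficients in \eqref{eq:logder} with $j\ell(\gamma)\le T$. Let $\chi\ge0$ be smooth, supported in $[-1,1]$ and of integral $1$. Put $\hat\chi(z)=\int\chi(v)e^{zv}dv$ and $\eta=e^{-T/4}$. For $|T'-T|\le1$ we have
\[
\int\Psi(T'+\eta v)\chi(v)\,dv=\frac1{2\pi i}\int_{\re s=2}\frac{Z'}Z(s)\,\frac{e^{sT'}}s\,\hat\chi(\eta s)\,ds.
\]

Fix a small $\eps>0$, and consider the box $1/2+\eps\le\re s\le2$, $|\im s-t|\le1$. By \eqref{eq:growth}, the bound $|Z(2+it)|\ge1/C$, and the inequalities of Jensen and Borel--Carath\'eodory, $Z'/Z$ is there a sum of $O(1+|t|)$ terms $1/(s-s')$ plus $O(1+|t|)$. So the area integral of $|Z'/Z|$ over the box is $O(1+|t|)$. The function $\hat\chi$ decays rapidly in vertical strips. By averaging over horizontal and vertical lines, we can therefore move the contour to a line with real part in $[1/2+\eps,1/2+2\eps]$ on which the integral is $O(e^{(1/2+2\eps)T}/\eta)=O(e^{(3/4+2\eps)T})$.

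It remains to add up the residues. Let $1/2+\eps\le\sigma'\le3/4$. By Theorem \ref{thm:zeta}(c), the zeros with real part in $[\sigma',\sigma'+\eps]$ contribute
\[
O\bigl(e^{(\sigma'+\eps)T}\eta^{-(3-4\sigma'+\eps)}\bigr)=O\bigl(e^{(3/4+2\eps)T}\bigr).
\]
Each of the finitely many zeros $s'$ with $\re s'>3/4+\eps$ contributes $e^{s'T'}/s'+O(\eta e^T)$.

Since $\Psi$ is increasing, $\Psi(T)$ lies between the smoothed values at $T'=T\pm\eta$. With $3/4+2\eps<\sigma$ we get $\Psi(T)=\sum_{j\le N}e^{s_jT}/s_j+O(e^{\sigma T})$. By Lemma \ref{lem:sub}, $\Psi(T)$ differs from $\sum_{\ell(\gamma)\le T}\ell(\gamma)$ by $O(e^{(1/2+\eps)T})$. Partial summation completes the proof.
\end{proof}

\section{Lemmas on words and oscillatory sums}\label{sec:lemmas}

\subsection{Words with a common endpoint}\label{ss:complex}

This subsection uses only Lemma \ref{lem:basic}, (F1) and (F2). We begin with an analogue of the linear complexity bound for dispersing billiards \cite{BSC}.

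\begin{lem}\label{lem:complex}
A point of $\overline D$ lies in the closure of at most $Cm$ cylinders with $m\ge1$ letters.
\end{lem}

\begin{proof}
Let $l$ be the line of the point. For such a word $w$, lay out its closed lifted cells $P_0,\dots,P_{m-1}$ in $\HH$. The line $l$ meets each of the closed entry and exit sides. By (F2) there are at most $C$ choices for each letter given the previous ones, so only finitely many words and sides occur. For each $w$ choose a line $l_w\ne l$ tracing $w$. Take it so close to $l$ that every endpoint of these finitely many sides which is not on $l$ lies on the same side of both lines.

The lines $l_w$ and $l$ have at most one common point, and it lies in at most two of the $P_k$, which are consecutive. Call their indices exceptional. For any other $k$ the convex set $l\cap P_k$ lies on one side of $l_w$, which defines a sign. Two consecutive non-exceptional indices have the same sign, since $l$ meets the side common to the two cells.

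Whether a line leaves $P_k$ through a given side is decided by the position of the two endpoints of that side relative to the line. For the lines $l_w$ these positions are determined by $l$ and the sign. So $P_k$ and the sign determine the exit side. Thus $w$ is determined by the exceptional indices, the exit sides at them, and two signs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sub}]
Fix a large $Q$. There are finitely many words of length at most $Q$, and each has at most $CQ$ letters. By Lemma \ref{lem:complex} and compactness, there is $\delta_Q\le1$ such that a set of diameter at most $\delta_Q$ meets at most $CQ^2$ of their cylinders.

Cover $D\cap\{x\in J\}$ by $C_Q(1+|J|e^T)$ boxes of width $ce^{-T}$ and height $c$, where $c=\delta_Q/C$. By Lemma \ref{lem:basic}(c), the points of one box which trace a word $v$ with $|v|\le T$ arrive in a set of diameter at most $\delta_Q$ and width at most $e^{|v|-T}$.

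Split a word of length at most $T$ starting in the box into blocks. Each block is a maximal subword of length at most $Q$, possibly empty, followed by one more letter unless the word has ended. There are at most $T/Q+1$ blocks. Given what precedes it, the subword has at most $CQ^2$ choices. Given the prefix $v$ before it, the extra letter has length at most $T-|v|$. All geodesics from the box which have traced $v$ stay within bounded distance of each other for this further time. So by (F2) the letter has at most $C$ choices. Each box thus yields at most $(CQ^2)^{T/Q+1}$ words. Now choose $Q$ with $\log(CQ^2)\le\eps Q$.
\end{proof}

\subsection{Words covered by windows}\label{ss:windows}

\begin{proof}[Proof of Lemma \ref{lem:windows}]
For each $w$ choose a segment as in the statement, and keep only the largest window at each centre. Let $U$ be the time interval of $w$, so that $|U|\le T+C$. Let $U'\subset U$ be the part occupied by short letters. Either the right halves or the left halves of the windows cover a part of $U'$ of measure at least $(|U'|-b)/2$. By time reversal it suffices to count the words of the first kind.

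Choose a minimal family of right halves with the same union in $U$. No point lies in three of them, so there are at most $C(T/n+1)$. Their left and right endpoints occur in the same order, and at most one of them begins before $U$.

Call a letter of $w$ \emph{marked} if it is long or its closed time interval contains an endpoint of a chosen half. Cut $w$ into \emph{pieces}: the marked letters, and the maximal runs of unmarked letters. The number of pieces is at most $P=C(T/\sqrt n+1)$. A run is either disjoint from all chosen halves, in which case we call it \emph{free}, or contained in the last chosen half beginning before it, in which case we call it \emph{forced}.

The \emph{type} of $w$ consists of the following data:
\begin{itemize}
\item the initial side of the segment and the number $\lfloor e^ny_0\rfloor$;
\item the kind of each piece and the integer part of its length;
\item which boundaries of pieces are centres of chosen windows, and the index of the chosen centre inside $v$, if there is one;
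\item for each chosen window, with centre $t_k$ and radius $R$, a sign such that $|x_k-\iota_\pm(y_k)|\le Ce^{-R}$, which exists by \eqref{eq:delta}.
\end{itemize}
The lengths of the pieces add up to at most $T$. So the number of types is at most $C_n(1+|v|)C^P\binom{\lceil T\rceil+\lceil P\rceil}{\lceil P\rceil}$. For large $n$ this is at most $C_{\eps,n}(1+|v|)e^{\eps T}$.

Fix a type and choose the pieces in order. Consider a piece whose length has integer part $\ell$. If it is marked, it has at most $Ce^{\ell/2}$ choices by (F1). If it is free, it has at most $C_\eps e^{(1+\eps)\ell}$ choices by Lemma \ref{lem:sub}.

Suppose it is forced and begins at the crossing $j$. The type and the earlier letters determine the centre $k$ of its window. The radius $R$ satisfies
\[
R_0:=|a_{k,j}|+\ell\le R\le n+|a_{0,k}|+C.
\]
Compare two segments with this type and these earlier letters. By Lemma \ref{lem:basic}(c),
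\[
|y_k-y_k'|\le Ce^{-n-|a_{0,k}|}\le Ce^{-R_0}.
\]
Since the signs agree, also $|x_k-x_k'|\le Ce^{-R_0}$, and therefore $|x_j-x_j'|\le Ce^{-\ell}$. By Lemma \ref{lem:sub}, the piece has at most $C_\eps e^{\eps\ell}$ choices.

The long letters have total length at most $|U|-|U'|$. The marked short letters have total length at most $C(T/n+1)\sqrt n$. The free runs have total length at most $(|U'|+b)/2$. So one type contains at most
\[
C_\eps^P\exp\Bigl(\frac{|U|-|U'|}2+\frac{|U'|+b}2+\eps T+C\frac T{\sqrt n}+C\sqrt n\Bigr)
\]
words. For large $n$ this is at most $C_{\eps,n}e^{(1/2+2\eps)T+b}$. Multiply by the number of types and replace $\eps$ by $\eps/3$.
\end{proof}

\subsection{Almost orthogonality}\label{ss:sieve}

\begin{proof}[Proof of Lemma \ref{lem:sieve}]
Write $s=\sigma+it$, and put $\ell=ch/\hat r$ with a small constant $c$. Cover the real projection of $U_{u'}(h)$ by consecutive intervals $J$ of length $\ell$, with centres $x_J$. Let $\chi_J\ge1_J$ be translates of a rescaled smooth bump function, supported in the doubled intervals $2J$.

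Let $Q_{w,J}$ be the open disc of radius $h\rho_u$ about $g_wx_J$. As $T$ is large, $g_wx_J\in I_u$, so this disc lies in $U_u(h)$. For $x\in2J$ and $|b|\le h\rho_{u'}$, the point $g_w(x+ib)$ is within $Cr(\ell+h)\le h\rho_u/2$ of its centre. Let $m_{w,J}$ be the $L^2$ norm of $\varphi$ on $Q_{w,J}$.

For fixed $w$ these discs have bounded overlap: their centres are $\asymp h$ apart if $r\ge h$, and there are boundedly many if $r<h$. They all lie within $C\hat r$ of $x_w$. Therefore
\begin{equation}\label{eq:overlap}
\sum_{w,J}m_{w,J}^2\le CN\|\varphi\|^2.
\end{equation}

We have $g_w'(z)=g_w'(x_{u'})(1-x_{u'}y_w)^2(1-zy_w)^{-2}$. By \eqref{eq:delta} and Lemma \ref{lem:basic}(d), $|1-zy_w|\asymp1$ for $|z-x_{u'}|\le\rho$, as $\rho$ is small. Fix $b$ and write
\[
\LL_{s,w}\varphi(x+ib)=(1-xy_w)^{-2it}\psi_w(x).
\]
Since $|sb|\le C$, the factor $\bigl(1-iby_w/(1-xy_w)\bigr)^{-2s}$ in $\psi_w$ is bounded together with its first two $x$-derivatives. Cauchy's estimates for $\varphi$ then give
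\[
|\psi_w^{(j)}|\le Cr^\sigma h^{-1}\ell^{-j}m_{w,J}\quad\text{on }2J,\qquad j=0,1,2.
\]
The phase $2t\bigl(\log(1-xy_w)-\log(1-xy_{w'})\bigr)$ has a derivative of modulus $\asymp|y_w-y_{w'}|/h$. Its next two derivatives are at most a constant times this. Integrating by parts twice, we get
\[
\Bigl|\int\chi_J\,\LL_{s,w}\varphi\,\overline{\LL_{s,w'}\varphi}\,dx\Bigr|\le\frac{C\ell r^{2\sigma}h^{-2}\,m_{w,J}\,m_{w',J}}{(1+|y_w-y_{w'}|/\hat r)^2}.
\]
For each $w$, the sum of $(1+|y_w-y_{w'}|/\hat r)^{-2}$ over $w'$ is at most $CN$. Hence
\[
\int_J\Bigl|\sum_{w\in W}\LL_{s,w}\varphi(x+ib)\Bigr|^2dx\le C\ell r^{2\sigma}h^{-2}N\sum_wm_{w,J}^2.
\]
Sum over $J$, integrate over $b$ and use \eqref{eq:overlap}. The squared norm is at most
\[
C\ell h^{-1}r^{2\sigma}N^2\|\varphi\|^2\le Cr^{2\sigma}\hat r^{-1}N^2\|\varphi\|^2.\qedhere
\]
\end{proof}

\end{document}
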